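\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\Pp}{\mathbb P}
\newcommand{\KL}{\mathrm{KL}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}\newcommand{\Var}{\operatorname{Var}}
\newcommand{\K}{\mathcal K}\newcommand{\negl}{\mathrm{negl}}\newcommand{\tO}{\tilde O}
\newcommand{\Fr}{\mathrm F}

\title{\bf Hamiltonian Monte Carlo for Centered Targets in $d^{4/3}$ Gradient Evaluations at Any Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
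Bounds for Hamiltonian Monte Carlo (HMC) on smooth strongly log-concave targets grow polynomially with the condition number $\kappa$. The usual remedy is a mass matrix estimated from about $d$ samples, at a total cost of order $d^2$ gradient evaluations or more. We show that this cost can be avoided once a center of the target is known. Given the mean, or any point of constant halfspace depth, a form of HMC produces a sample with total variation error $\varepsilon$ from $\tO(d^{4/3})$ evaluations of the potential and its gradient. No warm start or preconditioner is supplied. The condition number, the Lipschitz constant of the Hessian and $1/\varepsilon$ enter only through logarithms. The result covers all such targets with even potentials, for which $\Omega(d)$ evaluations are necessary. The algorithm draws only polylogarithmically many samples. It reads its mass matrix from the Jacobians of a coarse Langevin chain started at those samples.
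\end{abstract}

\section{Introduction}

Many computations in statistics and physics reduce to sampling from a density $\pi\propto e^{-U}$ on $\R^d$, given the values and gradients of $U$. HMC is a standard tool for this task. If $mI\preceq\nabla^2U\preceq MI$, its cost depends on the dimension and on $\kappa=M/m$. Mangoubi and Vishnoi \cite{MV} proved that leapfrog HMC needs about $d^{1/4}$ gradient evaluations under a third-order regularity condition. Their bound is polynomial in $\kappa$, and they observe that a general mass matrix acts as a preconditioner. This raises the question of what it costs to \emph{find} a good mass matrix, and so to sample when $\kappa$ is very large.

In optimization the corresponding question is settled. Accelerated methods use about $\sqrt\kappa$ gradients, and cutting-plane methods use about $d$, with only a logarithmic dependence on $\kappa$. In sampling, the second regime has been approached by rounding the target. Rounding estimates the covariance from at least $d$ samples, and each sample costs at least about $d$ gradients with known samplers.

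\paragraph{Our contributions.}
We prove that $\tO(d^{4/3})$ evaluations suffice at every condition number, if a center of the target is given (Theorem~\ref{thm:main}). The published bounds known to us that are polylogarithmic in $\kappa$ all need order $d^2$ evaluations or more, even for targets symmetric about the origin. The proof has three new ingredients.
\begin{itemize}
\item The Jacobian of a coarse Langevin chain, started at a \emph{single} sample, yields a full-rank update of the mass matrix. It is safe to use and, on average, detects the directions in which the current mass matrix is too slow.
\item A proximal step in a random subspace of polylogarithmic dimension makes that chain nonexpansive with high probability. It costs polylogarithmically many evaluations per step, whatever $\kappa$ is.
\item An entropy count shows that a Gaussian trust region, enlarged along with the mass matrix, ceases to affect the target after polylogarithmically many rounds.
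\end{itemize}
We do not reach the lower bound $\Omega(d)$, and we do not know how to dispense with the center.

\paragraph{Related work.}
\emph{Bounds polynomial in $\kappa$.} The exponent $1/4$ has been extended to Metropolized HMC with an algorithmic warm start \cite{ZAC}. Other samplers achieve $\tO(\sqrt\kappa\,d^{1/4})$ from a warm start \cite{CCLZa} and $\tO(\kappa d^{1/5})$ from a cold one \cite{CCLZb}. For $\kappa=2$ and constant accuracy, $d^{o(1)}$ queries suffice \cite{OAI}. Centered Gaussians need $\Omega(d)$ queries once $\kappa\ge d^2$ \cite{Chewi,ZS}.

\emph{Rounding and mass matrices.} Rounding with $\tO(d^{3.5})$ function values is obtained in \cite{JLLV,KVa}, and Liu, Peng, Stepin and Tang \cite{LPST} give near-optimal oracle bounds for isotropic rounding. For targets that are already isotropic, Kook and Vempala \cite{KVb} sample from a cold start with $\tO(d^{2.5})$ values. These works require neither smoothness nor a center. Guarantees for learning a mass matrix appear in \cite{HMN,HL}. Our algorithm never estimates the covariance to within a constant factor.

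\emph{Hamiltonian dynamics with walls.} Reflecting trajectories were proposed in \cite{GP,AD}, and their accelerated $L^2$ convergence was proved in \cite{EL}. The lift to the epigraph is used in \cite{KVa}. Accelerated decay of entropy through a Brenier map is due to Lu \cite{Lu}, and Mitra, Srinivasan, Wang and Wibisono \cite{MSWW} prove it for randomized HMC by averaging over time. Lemma~\ref{lem:contract} adapts their mechanism to a wall.

\paragraph{Organization of the rest of the paper.}
Sections~\ref{sec:alg}--\ref{sec:results} give the algorithm, the assumptions and the theorem. Section~\ref{sec:overview} outlines the proof, and Section~\ref{sec:prelim} collects tools. Section~\ref{sec:billiard} analyzes the Hamiltonian sampler, Sections~\ref{sec:step} and~\ref{sec:jac} the update of the mass matrix, and Section~\ref{sec:trust} the trust region. Section~\ref{sec:proof} completes the proof.

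\section{Hamilton's equations and the algorithm}\label{sec:alg}

Put the given center at the origin. Rescale so that $M=1$, and add a constant so that $U(0)=100d$. A \emph{metric} is a matrix $A\succeq I$, the inverse of a mass matrix. Working \emph{in the coordinates of $A$} means substituting $x=A^{1/2}x'$. For a metric $B$ and a scale $T$, define
\[
Q_B(x)=\frac{x^\top B^{-1}x}{2T^2},\qquad F_B=U+Q_B,\qquad \nu_B\propto e^{-F_B}.
\]
We call the factor $e^{-Q_B}$ the \emph{trust region}.

\paragraph{Hamiltonian dynamics.}
In the coordinates of $B$, let $\Omega=\{y=(x,s):F_B(x)\le ds\}\subset\R^{d+1}$. A particle in $\Omega$ follows Hamilton's equations for the energy $ds+|v|^2/2$:
\[
\dot y=v,\qquad \dot v=-d\,e_{d+1}.
\]
At the boundary it keeps its tangential velocity. Its inward normal velocity is replaced by an independent Rayleigh variable, with density $\chi e^{-\chi^2/2}$ on $(0,\infty)$. Each collision is found by a line search.

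\medskip\noindent\textbf{Algorithm 1 (HMC for $\nu_B$).}
Draw $x$ uniformly from the unit ball of the original coordinates and $s$ uniformly from $[200,201]$. Repeat the following a logarithmic number of times: draw $v\sim N(0,I_{d+1})$, and run the dynamics for an independent exponential time with mean $CT$. Return $x$.

\medskip\noindent\textbf{Algorithm 2 (HMC with a learned mass matrix).}
\begin{enumerate}
\item Set $A=I$.
\item Repeat $R_{\rm out}$ times: set $B=A$, and then repeat $R_{\rm in}$ times:
\begin{enumerate}
\item draw a fresh $X\sim\nu_B$ with Algorithm 1;
\item in the coordinates of $A$, compute the matrix $\hat J$ of Section~\ref{sec:jac} from $F_B$ and $X$;
\item replace $A$ by $A^{1/2}(I+\hat J\hat J^\top)A^{1/2}$.
\end{enumerate}
\item Set $B=A$ and draw $X_0\sim\nu_B$. Draw further samples $X\sim\nu_B$, accepting each with probability $\min\{1,e^{Q_B(X)-Q_B(X_0)-1}\}$. Return the first one accepted.
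\end{enumerate}

\section{Regularity conditions}\label{sec:reg}

\begin{assumption}[Smoothness]\label{as:smooth}
For known $m,M,L_2$, we have $mI\preceq\nabla^2U\preceq MI$, and $\nabla^2U$ is $L_2$-Lipschitz in operator norm.
\end{assumption}

The infinity-norm condition of \cite{MV} implies the last requirement with $L_2=L_\infty\sqrt r$, in their notation. Here $L_2$ only determines the precision of finite differences and line searches, so any polynomial bound on it will do.

\begin{assumption}[A center]\label{as:center}
We are given a point such that every closed halfspace containing it has $\pi$-measure at least $1/10$.
\end{assumption}

The mean qualifies by Gr\"unbaum's inequality. So does the origin when $U$ is even, as for a convex lattice action with a sign symmetry. The mode need not qualify. The assumption is affine invariant and says nothing about the shape of $\pi$.

\section{Theoretical results}\label{sec:results}

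A query returns $U(x)$ and $\nabla U(x)$ at a point $x\in\R^d$. We count only queries and allow exact real arithmetic. Let
\[
\ell=\ell_0+\log\big(d\kappa(1+L_2M^{-3/2})/\varepsilon\big),
\]
where $\ell_0$ is a large absolute constant. The notation $\tO$ hides a fixed power of $\ell$.

\begin{theorem}[Bounds from a cold start]\label{thm:main}
Let Assumptions~\ref{as:smooth} and~\ref{as:center} hold, and let $0<\varepsilon<1$. Algorithm 2, with the parameters \eqref{eq:par} and the implementation of Section~\ref{sec:proof}, returns a point whose law is within $\varepsilon$ of $\pi$ in total variation. It makes $\tO(d^{4/3})$ queries in expectation.
\end{theorem}

\begin{corollary}[Function values only]\label{cor:zero}
Under the same assumptions, $\tO(d^{7/3})$ evaluations of $U$ suffice in expectation.
\end{corollary}

Centered Gaussians satisfy both assumptions. So when $\kappa\ge d^2$ is polynomial in $d$, the optimal exponent of $d$ for this class lies in $[1,4/3]$. Up to logarithms, Theorem~\ref{thm:main} beats every bound of the form $\sqrt\kappa$ once $\kappa$ exceeds $d^{8/3}$.

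\section{Technical overview}\label{sec:overview}

Call a metric admissible, for the moment, if a Gaussian with roughly that covariance fits inside a level set of height $\tO(d)$.

\paragraph{Step 1: Sampling inside the trust region.}
In an admissible metric the particle has $\tO(d)$ collisions per unit time. The trust region makes it mix in time $\tO(T)$. One sample from $\nu_B$ therefore costs $\tO(dT)$ queries.

\paragraph{Step 2: Enlarging the metric.}
Run a Langevin chain with $N$ steps from a sample $X$, for a polylogarithmic total time, and let $J$ be its mean Jacobian with respect to $X$. Since $J$ is the linear response of a chain that stays in a level set, the Gaussian $J\xi$ fits in that level set. Adding $JJ^\top$ to the metric is therefore safe. The chain also tracks the exact diffusion with squared error $\tO(d^2/N)$. Hence it preserves directions whose variance exceeds that error, and the Poincar\'e inequality forces $J$ to be large on them. Polylogarithmically many updates reduce the covariance of $\nu_B$ to Frobenius norm $\tO(d^2/N+\sqrt d)$.

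\paragraph{Step 3: Releasing the trust region.}
Choose $T^2$ slightly larger than that norm. A direction that is still long for $\pi$ is then much shorter for $\nu_B$. Each such direction costs relative entropy, and a trust region centered at a deep point has only a limited amount to spend. Few rounds are needed before no long direction is left.

The total cost is $\tO(N+dT)$ with $T^2\approx d^2/N$. This is balanced at $N\approx d^{4/3}$ and $T\approx d^{1/3}$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $c,C$ denote positive absolute constants that may change between occurrences, and $\xi$ is a standard Gaussian vector. A quantity is \emph{negligible}, written $\negl$, if it is at most $e^{-K\ell}$, where $K$ can be made any constant by adjusting the constants in the algorithm. Bounds written $e^{O(\ell)}$ do not depend on $K$, provided $\ell_0$ is large. Thus $e^{O(\ell)}\cdot\negl=\negl$. The parameters are chosen in this order:
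\begin{equation}\label{eq:par}
\begin{gathered}
L_0=Cd\ell,\quad R_{\rm in}=C\ell^3,\quad R_{\rm out}=C\ell^2,\quad R=R_{\rm in}R_{\rm out},\quad \rho=CR\sqrt\ell,\\
\Theta=\ell^6L_0,\quad G=C\rho\Theta,\quad t=(C\ell^4G/d)^2,\quad S=Ct\,d^{2/3},\\
\beta=\ell^{-3},\quad \delta=c\beta/\sqrt\ell,\quad T=\sqrt{S/\delta}.
\end{gathered}
\end{equation}
In particular $G=\tO(d)$, $t=\tO(1)$ and $T=\tO(d^{1/3})$. Until Section~\ref{sec:proof}, line searches, low-dimensional minimizations and Hessian-vector products are treated as exact.

\subsection{Log-concave measures}

Let $Y$ have a log-concave density $p$ on $\R^n$ with covariance $\Sigma$.
\begin{itemize}
\item[(F1)] The variable $Z=\log\sup p-\log p(Y)$ satisfies $\E Z\le n$ and $\Pp(Z\ge u)\le2^ne^{-u/2}$ \cite{FMW}. So the convex set $\{p\ge e^{-100n}\sup p\}$ has mass at least $0.99$. It contains the origin whenever all closed halfspaces containing the origin have mass above $0.01$.
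\item[(F2)] $(2\pi e)^{-n/2}\le\sqrt{\det\Sigma}\,\sup p\le C^n$. The upper bound is the slicing theorem \cite{KLe}.
\item[(F3)] $\Var\varphi(Y)\le C\log(2n)\,\E[\nabla\varphi^\top\Sigma\nabla\varphi]$ for every smooth $\varphi$ \cite{Kla}.
\item[(F4)] If $Q$ is a convex quadratic with mean $q$ and standard deviation at most $s$, then $\Pp(|Q-q|>us)\le Ce^{-c\sqrt u}$ \cite{CW}, and $\E e^{c(q-Q)/s}\le2$. The second bound follows from Chebyshev's inequality and the log-concavity of $u\mapsto\Pp(Q\le u)$.
\item[(F5)] Two log-concave measures at total variation distance at most $0.01$ have covariances within an absolute factor of each other. Indeed, a one-dimensional log-concave standard deviation is comparable to any fixed interquantile range.
\end{itemize}
By (F1) and Assumption~\ref{as:center}, our normalization gives $F_B\ge U\ge0$.

\subsection{Admissible metrics}

Let $\K_B=\{F_B\le L_0\}$. This convex set grows with $B$. In the original coordinates it lies within distance $C\sqrt{\kappa L_0}$ of the origin.

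\begin{definition}
A matrix $E$ \emph{fits} in a convex set $\K$ if $\Pp(z+E\xi\in\K)\ge0.9$ for some $z$. A metric $A$ is \emph{admissible} for $\K$ if $A=4\sum_{i=0}^jE_iE_i^\top$, where $j\le R$ and every $E_i$ fits in $\K$.
\end{definition}

The matrix $I/2$ fits in every $\K_B$ with $z=0$, because $U$ is $1$-smooth and $|\nabla U(0)|^2\le200d$. So the initial metric is admissible.

\begin{lemma}\label{lem:adm}
Let $A$ be admissible for $\K=\K_B$. In the coordinates of $A$ there is a point $z^*$ such that $\K$ contains the ball of radius $1/\rho$ about $z^*$, and $\Pp(z^*+\xi/\rho\notin\K)=\negl$. Moreover $\|A\|=e^{O(\ell)}$.
\end{lemma}
\begin{proof}
A convex set of Gaussian measure at least $0.9$ contains the unit ball. By Gaussian isoperimetry, its dilate by $C\sqrt\ell$ has measure $1-\negl$. Hence $z_i+E_i\xi_i/(C\sqrt\ell)\in\K$ for all $i$, except with negligible probability. Take the $\xi_i$ independent and average these points. This proves the probability bound, with $z^*$ the average of the $z_i$. The ball follows from the first sentence. The bound on $\|A\|$ follows from the ball and the diameter of $\K$.
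\end{proof}

\section{HMC inside the trust region}\label{sec:billiard}

\begin{proposition}\label{prop:hmc}
If $B$ is admissible for $\K_B$, then Algorithm 1 with $C\ell$ repetitions samples $\nu_B$ up to negligible total variation error. It has $\tO(dT)$ collisions in expectation.
\end{proposition}

Work in the coordinates of $B$ and write $F=F_B$. Let $\Pi\propto e^{-ds}\mathbf 1_\Omega$, whose $x$-marginal is $\nu_B$, and let $\gamma=N(0,I_{d+1})$.

The dynamics preserves $\Pi\otimes\gamma$. To see this, consider the finite flux measure on the boundary, with density $e^{-ds-|v|^2/2}|v\cdot\mathsf n|$, where $\mathsf n$ is the inward normal. By Liouville's theorem, a flight carries its outgoing part to its incoming part. A collision carries it back, since the normal speed is Rayleigh under both parts. So the states just after collisions form a stationary chain with positive flight times, which do not accumulate. The measure $\Pi\otimes\gamma$ is the outgoing flux times Lebesgue measure along flights, and is therefore invariant.

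The initial law has density at most $e^{O(d\ell)}$ relative to $\Pi$. By invariance, all later laws of $(y,v)$ obey the same bound relative to $\Pi\otimes\gamma$. On $\Omega$ we have $|x|^2\le2T^2ds$. By (F1), for $s_{\max}=C\ell$, the region $s>s_{\max}$ contributes negligibly to the mass and second moment of all these laws. Consequently
\begin{equation}\label{eq:mom}
\E|v|^2=O(d\ell),\qquad \E|y|^2=O(T^2d\ell)
\end{equation}
at all times. Let $\Pi'$ be $\Pi$ conditioned on $\Omega'=\Omega\cap\{s\le s_{\max}\}$.

\begin{lemma}\label{lem:tal}
Each position law $\mu$ of the algorithm satisfies $W_2^2(\mu,\Pi')\le CT^2\KL(\mu\|\Pi)+\negl$.
\end{lemma}
\begin{proof}
Substitute $s'=s-|x|^2/(2dT^2)$. Then $\Pi'$ has density proportional to $e^{-ds'-|x|^2/2T^2}$ on a convex set where $0\le s'\le s_{\max}\le T$. Multiplying by $e^{-s'^2/2T^2}$, a bounded perturbation, makes it $T^{-2}$-strongly log-concave. The inverse substitution is $2$-Lipschitz on this set. By the Bakry--\'Emery and Holley--Stroock criteria, $\Pi'$ has log-Sobolev constant $O(T^2)$. By the Otto--Villani theorem it satisfies Talagrand's inequality with a constant of that order \cite{BGL}. Apply this to $\mu$ conditioned on $\Omega'$.
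\end{proof}

\begin{lemma}\label{lem:contract}
One repetition takes $\mu$ to a law $\bar\mu$ with $\KL(\bar\mu\|\Pi)\le\frac56\KL(\mu\|\Pi)+\negl$.
\end{lemma}
\begin{proof}
Let $\tau$ be the integration time, with mean $T'=CT$, and write $(y,v)=(y_\tau,v_\tau)$. Put $D=\KL(\mu\|\Pi)$, $\bar D=\KL(\bar\mu\|\Pi)$ and $D_v=\E\,\KL(\mathrm{Law}(v\mid y)\|\gamma)$. Invariance and the chain rule give $\bar D+D_v\le D$.

Let $\psi$ be a convex function whose gradient transports $\bar\mu$ to $\Pi'$, with all subgradients in $\Omega'$. Put $a(y)=|y|^2/2-\psi(y)$. First replace $\psi$ by a mollification, whose gradient still lies in $\Omega'$. During a flight,
\[
\tfrac{\mathrm d^2}{\mathrm du^2}a(y_u)=\phi(y_u,v_u),\qquad \phi(y,v)=v^\top(I-\nabla^2\psi)v-d\,e_{d+1}\cdot(y-\nabla\psi).
\]
At a collision the first derivative jumps by a positive multiple of $\mathsf n\cdot(y-\nabla\psi(y))$. This is at most zero because $\Omega$ is convex. The initial derivative has mean zero. Integrating twice and using $\E(\tau-u)_+=T'e^{-u/T'}$ gives
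\[
\E a(y_\tau)-\E a(y_0)\le T'^2\,\E\phi(y,v).
\]
Now remove the mollification. By Fatou's lemma the inequality persists, with $\nabla^2\psi$ the Alexandrov Hessian. By Kantorovich duality its left side is at least $-W_2^2(\mu,\Pi')/2$.

For $H\succ0$ we have $\E_\gamma e^{v^\top(I-H)v/2}=(\det H)^{-1/2}$. The variational formula for entropy, conditionally on $y$, therefore gives
\[
\E\,v^\top(I-\nabla^2\psi)v\le2D_v-\E\log\det\nabla^2\psi.
\]
The Monge--Amp\`ere equation \cite{McC} gives
\[
\bar D=\E\big[\log\det\nabla^2\psi+d\,e_{d+1}\cdot(y-\nabla\psi)\big]-\log\Pi(\Omega').
\]
Hence $\bar D\le2D_v+W_2^2(\mu,\Pi')/2T'^2+\negl$. Use $D_v\le D-\bar D$ and Lemma~\ref{lem:tal}, and take $T'/T$ to be a large constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hmc}]
The initial divergence is $O(d\ell)$, so Lemma~\ref{lem:contract} and Pinsker's inequality give the accuracy.

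By Lemma~\ref{lem:adm}, $\Omega$ contains the ball of radius $1/\rho$ about $y^*=(z^*,L_0/d+1)$, and $|y^*|^2=O(T^2d\ell)$. Consider $v\cdot(y^*-y)$. During flights its derivative is at least $-|v|^2-L_0-d$. A collision with Rayleigh variable $\chi$ increases it by at least $\chi/\rho$. By \eqref{eq:mom}, the sum of the Rayleigh variables in one repetition has expectation $O(\rho Td\ell)$. Wald's identity gives the same bound for the number of collisions.
\end{proof}

\section{A nonexpansive Langevin step}\label{sec:step}

In this section and the next, fix $B$, write $F=F_B$, $\nu=\nu_B$, $\K=\K_B$, and work in the coordinates of a metric $A$ that is admissible for $\K$. In these coordinates $\|\nabla^2F\|=e^{O(\ell)}$.

\subsection{A Lipschitz version of the potential}

\begin{lemma}\label{lem:z}
With $\tO(d)$ queries one can find, except with negligible probability, a point $z$ such that $\Pp(z+\xi/2\rho\in\K)\ge0.9$.
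\end{lemma}
\begin{proof}
At a candidate $z$, draw $C\ell$ Gaussian vectors, and stop if $z+\xi/2\rho\in\K$ for all of them. A candidate that violates the conclusion is accepted with negligible probability.

Otherwise take $\xi$ with $z+\xi/2\rho\notin\K$. Except with negligible probability, $z^*+\xi/\rho\in\K$. By Lemma~\ref{lem:adm} and convexity, $z'+\xi/2\rho\in\K$ for every $z'$ within $1/2\rho$ of $z^*$. Thus $\nabla F(z+\xi/2\rho)\cdot(z'-z)<0$ for all those $z'$. We have found a cut through $z$ that retains a fixed ball. A cutting-plane method \cite{Vai} must stop after $O(d\ell)$ candidates.
\end{proof}

Fix such a $z$. Then $\K$ contains the ball of radius $1/2\rho$ about $z$. Define
\[
W(x)=\min_{a>1}\big\{aF(y_a)+\omega(a)\big\},\qquad y_a=z+\frac{x-z}a,
\]
where $\omega(a)=\Theta(a-1)-\log(\Theta(a-1))-1\ge0$. The function $W$ is convex and nonnegative. At the minimizing $a$ we have $\nabla W(x)=\nabla F(y_a)$ and $\nabla^2W(x)\preceq\nabla^2F(y_a)$. Let $h(w)=\sup_x\nabla W(x)\cdot w$. This function is sublinear, and $W(x+w)\le W(x)+h(w)$.

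\begin{lemma}\label{lem:W}
\begin{enumerate}
\item[(a)] $|\nabla W|\le G$ and $\E h(\xi)\le G$.
\item[(b)] If $W(x)\le L_0$, then $(x+z)/2\in\K$.
\item[(c)] $W\le F+\ell^{-6}$, and $\hat\nu\propto e^{-W}$ is within $O(\ell^{-3})$ of $\nu$ in total variation.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Optimality in $a$ gives $\nabla F(y_a)\cdot(y_a-z)-F(y_a)=\Theta-1/(a-1)\le\Theta$. If $z+w\in\K$, convexity then gives $\nabla F(y_a)\cdot w\le L_0+\Theta$. So $h$ is at most $2\Theta$ times the gauge of $\K-z$. That gauge is $2\rho$-Lipschitz and has Gaussian median at most $2\rho$.

(b) The hypothesis forces $a\le2$ and $F(y_a)\le L_0$. The point $(x+z)/2$ lies between $z$ and $y_a$.

(c) Taking $a=1+1/\Theta$ gives $W\le F+L_0/\Theta$. For the reverse comparison let $\theta=\ell^{-3}$, so that $\omega(a)\ge\theta\Theta(a-1)+\log(1-\theta)$. If $a$ is the minimizer and $a'\ge a$, then $F(y_{a'})\le F(y_a)+(a'-a)L_0$. Therefore
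\[
\int_1^\infty e^{-F(y_{a'})-\theta\Theta(a'-1)}\,\mathrm da'\ge\frac{(1-\theta)e^{-W(x)}}{\theta\Theta+L_0}.
\]
Integrate over $x$ and use $a'^d\le e^{d(a'-1)}$ to get
\[
\int e^{-W}\le\frac{\theta\Theta+L_0}{(1-\theta)(\theta\Theta-d)}\int e^{-F}=(1+O(\ell^{-3}))\int e^{-F}.
\]
Hence $\hat\nu\ge(1-O(\ell^{-3}))\nu$ pointwise.
\end{proof}

\subsection{Smoothing in a random subspace}

Let $r=C\ell^2$ and $b=d^{2/3}$. Choose $\eta$ of order $b/(r^{3/2}G^2)$, with a small constant, so that $N=t/2\eta$ is an integer. Then $N=\tO(d^{4/3})$. Put $\alpha=C\eta$ and $\sigma=C\alpha Gr$. For independent standard Gaussian $V\in\R^{d\times r}$ and $\zeta\in\R^r$, define the convex function
\begin{equation}\label{eq:env}
\tilde W(x)=\min_{u\in\R^r}\Big\{W(x+Vu)+\frac{|u-\sigma\zeta|^2}{2\alpha}\Big\}.
\end{equation}
For $H\succeq0$, let $\mathcal R_\alpha(H,V)=H-HV(\alpha^{-1}I+V^\top HV)^{-1}V^\top H$. Equivalently,
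\begin{equation}\label{eq:schur}
w^\top\mathcal R_\alpha(H,V)w=\min_u\big\{(w+Vu)^\top H(w+Vu)+|u|^2/\alpha\big\}.
\end{equation}
This matrix depends on $V$ only through $VV^\top$. Appending a column $v$ to $V$ decreases it, and multiplies $\det(I+\alpha V^\top HV)$ by $1+\alpha v^\top\mathcal R_\alpha(H,V)v$. If $u^*$ is the minimizer in \eqref{eq:env}, then
\[
\nabla\tilde W(x)=\nabla W(x+Vu^*),\qquad \nabla^2\tilde W(x)=\mathcal R_\alpha\big(\nabla^2W(x+Vu^*),V\big).
\]

\begin{lemma}\label{lem:step}
There is an absolute constant $C_1$ such that, for every $x$,
\[
|\E\tilde W(x)-W(x)|\le b,\qquad \Pp\big(\alpha\tr\nabla^2\tilde W(x)>C_1\big)=\negl.
\]
\end{lemma}
\begin{proof}
Let $L_V=\sup_y|V^\top\nabla W(y)|$. By Lemma~\ref{lem:W}(a), Chevet's inequality and Gaussian concentration \cite{Ver}, we have $\E L_V^2\le CG^2r$, and the event
\[
\mathcal E=\{L_V\le CG\sqrt r,\ \|V\|\le e^{2\ell}\}
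\]
fails with negligible probability. Also
\[
W(x+\sigma V\zeta)-\alpha L_V^2/2\le\tilde W(x)\le W(x+\sigma V\zeta).
\]
The mean of $W(x+\sigma V\zeta)$ lies between $W(x)$ and $W(x)+\sigma G\sqrt r$. This proves the first claim.

For the second, put $w(u)=W(x+Vu)$, $H=\nabla^2W(x+Vu)$ and $\Delta_\alpha=\det(I+\alpha V^\top HV)$. Since $\sigma\zeta=u^*+\alpha\nabla w(u^*)$, the density of $u^*$ given $V$ is $\varphi(u+\alpha\nabla w(u))\Delta_\alpha$, where $\varphi$ is the density of $N(0,\sigma^2I_r)$. Add the condition $|u|\le3\sigma\sqrt r$ to $\mathcal E$. It holds at $u^*$ except with negligible probability. On $\mathcal E$ we have $2\alpha|\nabla w|\le\sigma/(10\sqrt r)$. So $\varphi(u+\alpha\nabla w)$ and $\varphi(u+2\alpha\nabla w)$ are within a factor of $2$ of $\varphi(u)$.

Let $\E'$ denote expectation when $u\sim\varphi$ is \emph{independent} of $V$, and let $\mathcal B=\{\alpha\tr\mathcal R_\alpha(H,V)>C_1\}$. The probability we must bound is at most $2\E'[\Delta_\alpha\mathbf 1_{\mathcal E\cap\mathcal B}]+\negl$. The same change of variables with parameter $2\alpha$ gives $\E'[\Delta_{2\alpha}\mathbf 1_{\mathcal E}]\le2$. We distinguish two cases.

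\emph{Case 1: $\Delta_\alpha\ge e^{r/100}$.} The eigenvalues $\mu_i$ of $\alpha V^\top HV$ are at most $e^{O(\ell)}$. Hence
\[
\log\frac{\Delta_{2\alpha}}{\Delta_\alpha}\ge\frac12\sum_i\frac{\mu_i}{1+\mu_i}\ge\frac c\ell\sum_i\log(1+\mu_i)\ge\frac{cr}{100\ell}.
\]
This case contributes at most $4e^{-cr/100\ell}=\negl$.

\emph{Case 2: $\Delta_\alpha<e^{r/100}$.} Condition on $u$ and $Vu$, which fixes $H$. Rotate $\R^r$ so that $u$ points along the last axis. The first $r-1$ columns $v_j$ of $V$ are then independent standard Gaussians. Let $H_j$ be $\mathcal R_\alpha$ formed from the first $j$ columns, so that
\[
\Delta_\alpha\ge\prod_{j<r}(1+\alpha v_j^\top H_{j-1}v_j).
\]
On $\mathcal B$, every $H_{j-1}$ has $\alpha\tr H_{j-1}>C_1$. Given this, the $j$th factor is at most $2$ with conditional probability at most $\sqrt{e/C_1}\le1/100$. Here we used $\E e^{-s\xi^\top D\xi}\le(1+2s\tr D)^{-1/2}$ for $D\succeq0$. In the present case at least half the factors are at most $2$. The contribution is therefore at most $2e^{r/100}2^r100^{-(r-1)/2}=\negl$.
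\end{proof}

\section{Learning the metric from a Jacobian}\label{sec:jac}

Let $W_1,W_2,\dots$ be independent copies of $\tilde W$, and let $\mathcal V$ denote all their randomness. From a starting point $x_0$, run
\begin{equation}\label{eq:chain}
p_n=x_{n-1}+\sqrt{2\eta}\,\xi_n,\qquad x_n=p_n-\eta\nabla W_n(p_n),\qquad n=1,\dots,2N.
\end{equation}
Define
\[
\bar x=\frac1N\sum_{n=N+1}^{2N}x_n,\qquad g(x_0)=\E\bar x,\qquad J(x_0)=\nabla g(x_0).
\]
The derivative of step $n$ is $I-D_n$, where $D_n=\eta\nabla^2W_n(p_n)\succeq0$. Call the step \emph{good} if $\tr D_n\le\eta C_1/\alpha$. This threshold is as small a constant as we wish. By Lemma~\ref{lem:step}, a step is bad with negligible probability, conditionally on the past. A good step has $\|I-D_n\|\le1$, and every step has $\|I-D_n\|=e^{O(\ell)}$. So any product of consecutive derivatives has mean square norm at most $1+\negl$. By Cauchy--Schwarz, runs with a bad step contribute negligibly to the expectations of such products. In particular $\|J\|\le1+\negl$.

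\begin{lemma}[Computing the Jacobian]\label{lem:est}
With $\tO(N)$ expected queries one can compute $\hat J$ such that $\|\hat J\|\le1$ and, except with negligible probability, $\|\hat J-J(x_0)\|\le d/G$.
\end{lemma}
\begin{proof}
A product of $D=D_n$ with a vector needs $r+1$ Hessian-vector products of $W$. We replace $D$ by a randomized Nystr\"om approximation, compare \cite{HMT}.

Fix a negligible $\epsilon_0>0$. Let $j_a=2^a\lceil C\ell\rceil$ for $a=0,1,\dots$, up to the first $a$ with $j_a\ge2d$. Let $V_j$ consist of the first $j$ columns of a fresh Gaussian matrix. Put $D^{(a)}=\mathcal R_{1/\epsilon_0}(D,V_{j_a})$ and $D^{(-1)}=D$. These matrices decrease with $a$, and $D-D^{(a)}$ can be computed from $j_a$ products with $D$.

Except with negligible probability, $\|D^{(a)}\|\le C(\tr D+\epsilon_0)/j_a$, and the last one has norm at most $C\epsilon_0$. Indeed, with $j=j_a$, choose $u$ in \eqref{eq:schur} to cancel $w$ on the top $\min\{d,\lfloor j/2\rfloor\}$ eigenvectors of $D$. Standard singular value bounds \cite{Ver} allow $|u|\le C|w|/\sqrt j$. The remaining part $D'$ of $D$ satisfies $\|D'\|\le2\tr D/j$ and $\|D'^{1/2}V_j\|^2\le C\tr D$.

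Pick a level $a$ with probability $\pi_a\propto2^{-a}$, and put $Z_n=(D^{(a-1)}-D^{(a)})/\pi_a$. This costs $O(\ell^2)$ products in expectation. Given the trajectory, the $Z_n$ are independent with means $D_n+\negl$. At good steps $0\preceq Z_n\preceq I$, except with negligible probability, and always $\|Z_n\|=e^{O(\ell)}$. For one run, return
\[
\frac1N\sum_{n=N+1}^{2N}(I-Z_n)\cdots(I-Z_1),
\]
or zero if some $\|Z_n\|>1$. This matrix has norm at most $1$ and mean $J(x_0)+\negl$. Average $C\ell(G/d)^2$ independent runs and apply the matrix Hoeffding inequality.
\end{proof}

\subsection{The update is safe}

The next proof combines Bismut's integration by parts \cite{Bis} with the interpolation idea behind Pisier's estimate for the Gaussian projection \cite{Pis}.

\begin{lemma}\label{lem:safe}
For every $x_0$, we have $\E W\big(g(x_0)+J(x_0)\xi\big)\le2W(x_0)+10d$.
\end{lemma}
\begin{proof}
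Write $g,J$ for the values at $x_0$.

\emph{The chain stays in a level set.} By convexity of $W_n$,
\[
|x_n-x_0|^2\le|p_n-x_0|^2-2\eta\big(W_n(p_n)-W_n(x_0)\big)+\eta^2G^2.
\]
Take expectations, use Lemma~\ref{lem:step} and $\eta G^2\le b$, and sum over $n$. This gives $\sum_{n\le2N}\E W(p_n)\le2N(W(x_0)+d+\frac52b)$. Since $W\ge0$ and $W(x_n)\le W(p_n)+b$,
\begin{equation}\label{eq:level}
\E W(\bar x)\le2W(x_0)+8d.
\end{equation}

\emph{Its fluctuations are dominated by a Gaussian.} Put $Y=\bar x-\E[\bar x\mid\mathcal V]$. The Maurey--Pisier inequality \cite{Pis} states that
\[
\E h\big(\phi(Z)-\E\phi(Z)\big)\le\E h\big(\tfrac\pi2\nabla\phi(Z)Z'\big)
\]
for convex $h$, smooth $\phi$, and independent standard Gaussians $Z,Z'$. Apply it given $\mathcal V$. When all steps are good, the derivative of $\bar x$ in $(\xi_1,\dots,\xi_{2N})$ has norm at most $\sqrt{2t}$. For any fixed matrix $E$, Jensen's inequality gives $\E h(E\xi)\le\|E\|G$. Hence
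\begin{equation}\label{eq:MP}
\E h(\pm Y)\le C\sqrt t\,G.
\end{equation}

\emph{$J$ is a linear response.} Let $K_i=\partial x_i/\partial x_0$ if the first $i$ steps are good, and $K_i=0$ otherwise. With fresh Gaussians $\xi_i'$, put
\[
\Xi=\frac1{\sqrt N}\sum_{i=1}^N\Big(K_{i-1}^\top\xi_i+(I-K_{i-1}^\top K_{i-1})^{1/2}\xi_i'\Big).
\]
Each summand is standard Gaussian given $\mathcal V$ and the earlier noises. So $\Xi$ is standard Gaussian and independent of $\mathcal V$. For $i\le N$ we have $\partial\bar x/\partial\xi_i=\sqrt{2\eta}\,\partial\bar x/\partial x_{i-1}$. Gaussian integration by parts and the chain rule give
\[
\E[\bar x\,\Xi^\top]=\sqrt t\,J+\negl.
\]

\emph{Isolating the linear part.} Expand $f(\Xi)=\E[\bar x\mid\Xi]-g=\sum_{j\ge1}f_j(\Xi)$ in Hermite polynomials. Then $f_1(\Xi)=(\sqrt t\,J+\negl)\Xi$. For $|u|\le1$, let $P_uf=\sum_ju^jf_j$. Condition on a Gaussian that has correlation $u$ with $\Xi$ and is built from independent extra noise. This shows that $g+P_uf(\Xi)$ has the law of a conditional expectation of $\bar x$, and $P_uf(\Xi)$ has the law of a conditional expectation of $Y$. So \eqref{eq:level} holds for the former and \eqref{eq:MP} for the latter.

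Let $a=t^{-1/2}$ and $n=\lceil C\ell\rceil$. By Markov's inequality for derivatives, every polynomial $q$ of degree at most $n$ satisfies
\[
|q(a)-q(0)-aq'(0)|\le2a^2n^4\sup_{|u|\le1/2}|q(u)|.
\]
By Hahn--Banach, this functional is represented by a signed measure $\lambda$ on $[-\frac12,\frac12]$ of total mass $\|\lambda\|\le2a^2n^4$. Therefore
\[
af_1=P_af-\int P_uf\,\lambda(\mathrm du)+\text{remainder}.
\]
The remainder involves only degrees above $n$, and has $L^2$ norm at most $(1+\|\lambda\|)2^{-n}\|f\|_{L^2}=\negl$. Using $W(x+w)\le W(x)+h(w)$, we conclude that
\[
\E W(g+J\xi)\le2W(x_0)+8d+C\ell^4G/\sqrt t+\negl.
\]
The choice of $t$ finishes the proof.
\end{proof}

\subsection{The update finds the long directions}

\begin{lemma}\label{lem:track}
Let $(X_u)$ be the stationary diffusion $\mathrm dX_u=-\nabla W(X_u)\,\mathrm du+\sqrt2\,\mathrm dB_u$. Start \eqref{eq:chain} at $X_0$ and drive it by the increments of the same Brownian motion. Then $\E|x_n-X_{n\eta}|^2\le Ctb$ for $n\le2N$.
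\end{lemma}
\begin{proof}
We use a convexity argument in the spirit of \cite{DMM}. Let $e_n=x_n-X_{n\eta}$ and $p_n'=X_{(n-1)\eta}+\sqrt{2\eta}\,\xi_n$, so that $p_n-p_n'=e_{n-1}$. With integrals taken over $[(n-1)\eta,n\eta]$,
\[
e_n-e_{n-1}=-\eta\nabla W_n(p_n)+\int\nabla W(X_u)\,\mathrm du.
\]
By convexity,
\[
|e_n|^2-|e_{n-1}|^2\le2\eta\big(W_n(p_n')-W_n(p_n)\big)+2\int\big(W(X_u+e_{n-1})-W(X_u)\big)\mathrm du+4\eta^2G^2.
\]
By Lemma~\ref{lem:step}, $\E[W_n(p_n')-W_n(p_n)]\le\E W(p_n')-\E W(p_n)+2b$. Since $|p_n'-X_{n\eta}|\le\eta G$, we have $\E W(p_n')\le\E_{\hat\nu}W+b$. The point $X_u+e_{n-1}$ is within $\eta G$ of $x_{n-1}+\sqrt2(B_u-B_{(n-1)\eta})$, which is a conditional expectation of $p_n$. So $\E W(X_u+e_{n-1})\le\E W(p_n)+b$. The terms involving $W$ cancel, and each step adds at most $C\eta b$ in expectation.
\end{proof}

\begin{lemma}\label{lem:find}
Let $\Sigma=\Cov(\nu)$. If $\|\Sigma\|_\Fr\ge S$, then $\E_{X\sim\nu}\|\Sigma J(X)\|_\Fr^2\ge c\ell^{-2}\|\Sigma\|_\Fr^2$.
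\end{lemma}
\begin{proof}
First take $X=X_0\sim\hat\nu$. By Lemma~\ref{lem:W}(c) and (F5), $\Cov(\hat\nu)$ is comparable to $\Sigma$. For a random vector $Y$, put $\|Y\|_*^2=\tr(\Sigma\Cov Y)$. Then $\|X\|_*\ge c\|\Sigma\|_\Fr$.

Stationarity and reversibility give $\Cov(X_u-X_0)\preceq2uI$. Together with Lemma~\ref{lem:track}, this yields
\[
\|g(X)-X\|_*^2\le\|\bar x-X\|_*^2\le Ctb\|\Sigma\|+Ct\tr\Sigma\le Ct\,d^{2/3}\|\Sigma\|_\Fr.
\]
By the choice of $S$, it follows that $\|g(X)\|_*\ge c\|\Sigma\|_\Fr/2$. Apply (F3) to each coordinate of $\Sigma^{1/2}g$:
\[
\|g(X)\|_*^2\le C\ell\,\E\tr(\Sigma J\Sigma J^\top)\le C\ell\,\E\big[\|\Sigma J\|_\Fr\|J\Sigma\|_\Fr\big]\le C'\ell\,\|\Sigma\|_\Fr\,\E\|\Sigma J\|_\Fr.
\]
This proves the claim under $\hat\nu$. Passing to $\nu$ loses only $O(\ell^{-3})\|\Sigma\|_\Fr^2$.
\end{proof}

\begin{proposition}\label{prop:round}
Suppose that the samples in step 2(a) of Algorithm 2 are exact. Except with negligible probability, every metric $A$ is admissible for the current $\K_B$, and at the end of every outer round
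\[
\|A^{-1/2}\Cov(\nu_B)A^{-1/2}\|_\Fr\le S.
\]
\end{proposition}
\begin{proof}
By (F1) and Lemma~\ref{lem:W}(c), $W(X)=O(d\ell)$ except with negligible probability. Lemmas~\ref{lem:est} and~\ref{lem:safe} then give
\[
\E_\xi W(g(X)+\hat J\xi)\le2W(X)+11d\le L_0/10.
\]
By Markov's inequality and Lemma~\ref{lem:W}(b), $\hat J/2$ fits in $\K_B$. There are $R$ updates in all, and $\K_B$ only grows. Admissibility follows by induction.

Let $\Sigma$ be the covariance of $\nu_B$ in the current coordinates, and let $D=(I+\hat J\hat J^\top)^{-1}\preceq I-\hat J\hat J^\top/2$. After the update, the squared Frobenius norm is
\[
\tr(D\Sigma D\Sigma)\le\tr(D\Sigma^2)\le\|\Sigma\|_\Fr^2-\tfrac12\|\Sigma\hat J\|_\Fr^2.
\]
So it never increases. While $\|\Sigma\|_\Fr\ge S$, Lemma~\ref{lem:find} and $d/G\le\ell^{-2}$ show that it contracts in expectation by a factor $1-c\ell^{-2}$. It starts at most at $dT^4$, since $\Cov(\nu_B)\preceq T^2B$. Markov's inequality after $R_{\rm in}$ updates completes the proof.
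\end{proof}

\section{Releasing the trust region}\label{sec:trust}

For a metric $B$, let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $T^{-2}B^{-1/2}\E_\pi[xx^\top]B^{-1/2}$. Define
\[
k(B)=\min\Big\{k\ge0:\sum_{i>k}\lambda_i^2\le\beta^2\Big\},\qquad \Lambda(B)=\sum_i\log\max\{\lambda_i,1\}.
\]
Both quantities are nonincreasing in $B$. Assumption~\ref{as:center} and Cantelli's inequality give
\begin{equation}\label{eq:cant}
\E_\pi[xx^\top]\preceq10\Cov(\pi).
\end{equation}
In particular $\lambda_1\le10\kappa$, and so $\Lambda\le Ck\ell$.

\begin{lemma}\label{lem:budget}
If $k=k(B)\ge1$, then $\KL(\nu_B\|\pi)\le\Lambda(B)/2+Ck$.
\end{lemma}
\begin{proof}
Use coordinates in which $Q_B=|x|^2/2$ and the second moment of $\pi$ is diagonal. Split $Q_B=Q_1+Q_2$ into the first $k$ coordinates and the rest, and let $q=\E_\pi Q_2$. By (F3), $\Var_\pi Q_2\le C\ell\beta^2$. So the convex set $\mathcal A=\{Q_2\le q+1\}$ has mass at least $0.99$.

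Let $Y$ consist of the first $k$ coordinates of $\pi$ conditioned on $\mathcal A$, and let $p$ be the log-concave density of $Y+\xi$. Every closed halfspace containing the origin has $p$-mass at least $(0.1-0.01)/2$. The covariance of $p$ is at most $I+2\operatorname{diag}(\lambda_1,\dots,\lambda_k)$. By (F1) and (F2), $p(0)\ge e^{-\Lambda/2-Ck}$. Hence
\[
Z:=\E_\pi e^{-Q_B}\ge e^{-q-1}\pi(\mathcal A)(2\pi)^{k/2}p(0)\ge e^{-q-\Lambda/2-C'k}.
\]
Write $D=\KL(\nu_B\|\pi)$. By (F4) and the variational formula for entropy, $\ell\,\E_{\nu_B}(q-Q_2)\le D+1$. Therefore
\[
D\le-\log Z-\E_{\nu_B}Q_2\le\Lambda/2+C'k+(D+1)/\ell.
\]
Rearrange and use $\Lambda\le Ck\ell$.
\end{proof}

\begin{lemma}\label{lem:dich}
Suppose that $A\succeq B$, that $\|A^{-1/2}\Cov(\nu_B)A^{-1/2}\|_\Fr\le S$, and that $k=k(B)\ge1$. Then $k(A)\le k/2$ or $\Lambda(A)\le\Lambda(B)-k$.
\end{lemma}
\begin{proof}
Suppose $k(A)>k/2$, and let $\lambda_i'$ be the eigenvalues for $A$. Since $\sum_{j\le d}1/j\le\ell$, some $j>k/2$ satisfies $\lambda_j'\ge\beta/\sqrt{j\ell}$. Take the largest such $j$. Every eigenvalue above $1$ has index at most $j$, so
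\[
\sum_{i\le j}\log\lambda_i'\ge\Lambda(A)+j\log\frac\beta{\sqrt{j\ell}}.
\]
In the coordinates of $T^2A$, project onto the top $j$ eigenvectors. By \eqref{eq:cant} and (F2), the marginal of $\pi$ has density at most $C^j\prod_{i\le j}\lambda_i'^{-1/2}$. The marginal of $\nu_B$ has covariance of Frobenius norm at most $S/T^2=\delta$. Its determinant is thus at most $(\delta/\sqrt j)^j$, and its entropy is at most $\frac j2\log(2\pi e\delta/\sqrt j)$. By data processing,
\[
\KL(\nu_B\|\pi)\ge\frac{\Lambda(A)}2+\frac j2\log\frac{\beta}{C\delta\sqrt\ell}.
\]
Compare this with Lemma~\ref{lem:budget}. Since $j>k/2$, a small enough constant in $\delta$ gives the claim.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\paragraph{Correctness.}
By Proposition~\ref{prop:hmc}, we may couple the outputs of Algorithm 1 with exact samples, with negligible probability of disagreement. Proposition~\ref{prop:round} then allows us to apply Lemma~\ref{lem:dich} in every outer round with $k\ge1$.

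Suppose $k$ equals $k_0\ge1$ at some round, so that $\Lambda\le Ck_0\ell$. Each later round that leaves $k$ above $k_0/2$ reduces $\Lambda$ by at least $k_0/2$. Hence $k$ halves within $O(\ell)$ rounds, and $k(B)=0$ after $R_{\rm out}$ rounds.

For this final $B$, (F3) gives $\Var_\pi Q_B\le C\ell^{-5}$. Let $q=\E_\pi Q_B$. By (F4), $|Q_B-q|\le1/2$ except with negligible $\pi$-probability. The same holds under $\nu_B$, since (F4) also bounds $\mathrm d\nu_B/\mathrm d\pi$ by a constant in $L^2(\pi)$. When $X_0$ and $X$ both lie in this set, the acceptance probability in step 3 equals $e^{Q_B(X)-Q_B(X_0)-1}\ge e^{-2}$. Step 3 is therefore rejection sampling for $\pi$, up to negligible error. It stops within $C\ell$ trials except with negligible probability.

\paragraph{Implementation of the Jacobian routine.}
The minimizer $a$ in the definition of $W$ satisfies $a-1\ge1/2\Theta$. It also satisfies $a=e^{O(\ell)}$ on the region of radius $e^{O(\ell)}$ that the algorithm visits, except with negligible probability. By Assumption~\ref{as:smooth} and the implicit function theorem, $\nabla^2W$ and $\nabla^2W_n$ are $e^{O(\ell)}$-Lipschitz there.

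The minimizations over $a$ and $u$ are strongly convex problems in dimensions $1$ and $r$. Bisection and cutting planes solve them to any negligible accuracy with $\ell^{O(1)}$ queries. Finite differences give Hessian-vector products to the same accuracy. Along a run with only good steps, each step has derivative of norm at most $1+\negl$ near the exact trajectory, so these errors add up rather than multiply. If the accuracy is chosen after $\epsilon_0$, the errors change $\hat J$ negligibly.

\paragraph{Implementation of Algorithm 1.}
During a flight, the next collision is the larger root of $f(u)=d\,s(u)-F_B(x(u))$. This function satisfies $-e^{O(\ell)}\le f''\le-d^2$. Its initial slope is a Rayleigh or a Gaussian variable of scale at least $d$. Except with negligible probability, there is thus a constant $K'$ such that a run has at most $e^{K'\ell}$ collisions and all initial slopes have magnitude at least $e^{-K'\ell}$. The bounds on $f''$ then give a similar lower bound on the slope at each root.

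Each flight and collision therefore amplifies errors by at most a power of $e^\ell$. It suffices to find each root to accuracy $\exp(-e^{K''\ell})$, for a suitable constant $K''$. Bisection followed by Newton's method, which converges quadratically, does so with $O(\ell)$ queries. The computed output is then within $\exp(-e^\ell)$ of the exact one, except with negligible probability. We finally add Gaussian noise of negligible variance $e^{-O(K)\ell}$. This turns the bound on the distance into a negligible total variation error, and it changes the smooth law $\nu_B$ negligibly.

\paragraph{Number of queries.}
There are $\tO(1)$ calls to Algorithm 1, each costing $\tO(dT)$. There are $R$ updates, each costing $\tO(d+N)$. Both totals are $\tO(d^{4/3})$. Stop the algorithm if it exceeds $10/\varepsilon$ times this bound. This changes its output with probability at most $\varepsilon/10+\negl$, and it makes the failure events contribute negligibly to the expected cost. Theorem~\ref{thm:main} follows. Since $d+1$ values of $U$ give its gradient to any prescribed accuracy, so does Corollary~\ref{cor:zero}. \qed

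\section{Conclusions and future directions}

For a centered target, HMC can learn a sufficient mass matrix for far less than the cost of $d$ samples. The result concerns query complexity: the logarithmic factors are large, and we have not tested the algorithm numerically.

Three problems remain. The first is to remove Assumption~\ref{as:center}, which is restrictive for posterior distributions whose mean is unknown. Apart from normalization, it is used only in Section~\ref{sec:trust}. Without it, the entropy budget in Lemma~\ref{lem:budget} can be much larger than the number of long directions. The second is to close the gap between $d$ and $d^{4/3}$. The exponent $4/3$ comes from the error $d^2/N$ in Lemma~\ref{lem:track}, so a more accurate nonexpansive chain with a computable Jacobian would lower it. The third is to treat nonsmooth potentials and convex bodies, for which finite differences no longer provide Jacobians.

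\end{document}
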